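\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ab}{\bar\alpha}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tY}{\widetilde Y}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Dirac Spectrum and Reissner--Nordstr\"om Black Holes:\\
Exact Sommerfeld Rule and Sixth--Order Fine Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the complex energy levels of a Dirac particle bound to a small
subextremal Reissner--Nordstr\"om black hole. We prove an exact quantization
rule in which Sommerfeld's exponent
$\gamma=\sqrt{\kappa^2-(Z\alpha)^2}$ is replaced by a Floquet exponent. Every
Dirac--Coulomb level with $Z\alpha<|\kappa|$, including the $S$ levels,
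continues to a unique quasibound state. If $2\gamma$ is not an integer, its
energy is a convergent series in $\alpha_G$, $\alpha_G\ln\alpha_G$ and
$\alpha_G^{2\gamma}$, where $\alpha_G$ is the gravitational coupling. The
leading gravitational shifts and the decay width are obtained in closed form,
to all orders in $Z\alpha$. When both couplings are small, we extend the
spectrum from the known fourth order to the sixth order, for all states and
with an error bound. At this order, the $S$ levels acquire a logarithmic
shift. We also find that the $\alpha_G(Z\alpha)^3$ coefficient is twice the
value previously derived from the Foldy--Wouthuysen Hamiltonian.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Noble and Jentschura~\cite{NJ} derived the Dirac Hamiltonian for the
Reissner--Nordstr\"om geometry in isotropic coordinates and applied a
Foldy--Wouthuysen transformation to it. They evaluated the gravitational
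corrections to the Dirac--Coulomb levels to first order in Newton's constant
$G$ and to fourth order in the electrostatic coupling. The $S$ states had to
be excluded because several matrix elements diverge. The horizon does not
enter their energy formula.

Outside a subextremal black hole, the Dirac equation has no normalizable
stationary states~\cite{CP,FSY}. The levels are quasibound and have complex
energies. Their hydrogenic limit goes back to Ternov, Gaina and
Chizhov~\cite{TGC}. Numerical spectra are given in Refs.~\cite{La,DD,Hu}, and
Ref.~\cite{DD} contains the Schwarzschild fine structure.

The most advanced analytic results known to us are those of Chen
\emph{et al.}~\cite{Chen} and Yang \emph{et al.}~\cite{Yang}, who match
approximate near-zone and far-zone solutions at weak coupling.
Reference~\cite{Yang} writes the matching condition as a Sommerfeld-type rule
with an effective angular momentum, computed by a Laurent-series
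transformation. It obtains the complete fourth-order fine structure, as well
as a fifth-order splitting which vanishes without rotation. The matching error
is not bounded there, and the effect of a resonant term, which the
transformation cannot remove for $j=1/2$, is left open. Higher orders for
scalar particles are discussed in Ref.~\cite{BS}.

Here we go beyond these results in two directions. Theorem~\ref{thm1} treats
arbitrary subcritical Coulomb coupling. It gives a convergent expansion in the
gravitational coupling, with explicit leading shifts and width.
Theorem~\ref{thm2} gives the weak-coupling spectrum through sixth order,
including the resonant $S$-state term. Both follow from an exact quantization
condition.

Several of our tools are borrowed. The Floquet exponent is the analogue of
the renormalized angular momentum of Mano, Suzuki and Takasugi~\cite{MST}. The
splitting of a connection problem into a Whittaker part and a hypergeometric
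part is familiar from Jimbo's work~\cite{Ji}, and related exact quantization
conditions appear in Ref.~\cite{AGH}. The transformation in
Appendix~\ref{appc} is of the kind used in Ref.~\cite{Yang}, where a
noninteger angular momentum also serves as a regulator. We use Cauchy's
formula in the angular momentum to carry error bounds to the physical values.

The radial problem is set up in Sec.~\ref{sec2}, and the quantization
condition is derived in Sec.~\ref{sec3}. Energies and widths are evaluated in
Sec.~\ref{sec4}, and Sec.~\ref{sec5} concludes. Three appendices contain the
supporting calculations. We set $\hbar=c=\epsilon_0=m=1$, where $m$ is the
mass of the Dirac particle.

\section{Radial Equation and Boundary Conditions}
\label{sec2}

\subsection{Isotropic Coordinates}

We abbreviate the couplings of Ref.~\cite{NJ} as
\begin{equation}
a=\alpha_{\rm eff}=-Z_QZ_q\alpha\,,\qquad
M=\alpha_G=\frac{r_{\rm s}}2\,,\qquad
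\alpha_Q=r_Q^2\,,\qquad d=\sqrt{M^2-\alpha_Q}\,.
\end{equation}
The ratio $d/M\in(0,1]$ is held fixed throughout. The areal radius $R$ and the
isotropic radius $r$ are related by $R=r+M+d^2/(4r)$. The horizons lie at
$R_\pm=M\pm d$, and the outer one corresponds to $r_h=d/2$.

Before any expansion, the Hamiltonian is (see Appendix~B of Ref.~\cite{NJ})
\begin{equation}
H=\frac12\left\{\vec\alpha\cdot\vec p,\frac wv\right\}-\frac aR+\beta w\,,
\qquad v=\frac Rr\,,\qquad w=\frac{r-d^2/(4r)}{R}\,.
\end{equation}
Insert
$\psi=(v/w)^{1/2}r^{-1}(F_1\Omega_\kappa,\ii F_2\Omega_{-\kappa})^T$ into
$H\psi=E\psi$. Here $\Omega_\kappa$ is a spherical spinor, and
$\kappa=\mp(j+\frac12)$ for $j=\ell\pm\frac12$. For $Y=(F_1,F_2)^T$ one finds
\begin{equation}
\label{radial}
r\frac{\dd Y}{\dd r}=(WJ+R\sigma_1-\kappa\sigma_3)Y\,,\qquad
W=\frac{R(ER+a)}{r-d^2/(4r)}\,,\qquad J=\ii\sigma_2\,.
\end{equation}
We shall use the quantities
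\begin{equation}
\label{defs}
k=\sqrt{1-E^2}\,,\quad \xi=\frac{k}{1+E}\,,\quad b=a+2ME\,,\quad
\eta=\frac{bE-M}{k}\,,\quad \cN=\frac{b-ME}{k}\,,
\end{equation}
with ${\rm Re}\,k>0$.

The horizon is a regular singular point of Eq.~\eqref{radial}. The ingoing
solution is the Frobenius series
\begin{equation}
\label{Yin}
Y_{\rm in}=\left(\frac r{r_h}-1\right)^{-\ii\Theta}
\left[\begin{pmatrix}1\\-\ii\end{pmatrix}+O(r-r_h)\right],\qquad
\Theta=\frac{R_+(ER_++a)}{d}\,.
\end{equation}
We call $E$ a \emph{quasibound energy} if $Y_{\rm in}$ decays as $r\to\infty$.

\subsection{Two Limits}

We treat two regimes together. Each has a small parameter $\epsilon$ and a
spectral variable $s$.
\begin{itemize}
\item[(I)] The coupling $0<a<|\kappa|$ is fixed, $\epsilon=M$, and $s=E$.
\item[(II)] We have $a=\epsilon a_1$ and $M=\epsilon M_1$, with fixed $M_1>0$
and $a_1+M_1>0$, and $s=\xi/\epsilon$. The Coulomb force may vanish or be
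repulsive.
\end{itemize}
Let $\gamma$ be the value of $\sqrt{\kappa^2-a^2}$ at $\epsilon=0$, with
${\rm Re}\,\gamma>0$. In the proofs, $\kappa$ varies in a small complex
neighborhood of its physical integer value, and ``$\kappa>0$'' or
``$\kappa<0$'' refers to that value.

Fix an integer $n_r\ge0$, with $n_r\ge1$ if $\kappa>0$. At $\epsilon=0$ we have
$\eta=aE/k$ in regime~I and $\eta=(a_1+M_1)/(2s)$ in regime~II. In both cases,
the equation $\eta=\gamma+n_r$ has a simple root $s_0(\kappa)$, which is the
Sommerfeld or Bohr level. At this root
$\cN^2-\kappa^2=n_r(n_r+2\gamma)$, and $\cN>0$ for real $\kappa$. Hence
$\cN\ne\kappa$ nearby. From now on, $s$ lies in a small fixed disk about $s_0$.

Put $\tY=(F_1,F_2/\xi)^T$ and
\begin{equation}
y=kr\,,\qquad x=M/r\,,\qquad t=xy=kM\,.
\end{equation}
Equation~\eqref{radial} becomes
\begin{equation}
\label{scaled}
r\frac{\dd\tY}{\dd r}=[y\sigma_1+B(x)]\tY\,,\qquad
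B=\begin{pmatrix}-\kappa&\xi B_+\\-B_-/\xi&\kappa\end{pmatrix},\qquad
B_\pm=(W-Er)\pm(R-r)\,.
\end{equation}
At fixed $x$ and $E$, the functions $B_\pm$ are linear and homogeneous in
$(a,M)$. They are holomorphic for $|x|<2$. Therefore $B$, $t$, $\eta$ and $\cN$
are holomorphic in $(s,\kappa,\epsilon)$ at $\epsilon=0$, in both regimes. In
regime~I we have $t=O(\epsilon)$. In regime~II all four quantities are even in
$\epsilon$, and $t=O(\epsilon^2)$.

We write $\phi_\pm=\tY_1\pm\tY_2$. Infinity is an irregular singular point of
rank one, with distinct leading eigenvalues $\pm1$. By the standard existence
theorem for such points~\cite{Si}, there is a unique solution $\tY_\infty$ with
\begin{equation}
\label{Yinf}
\phi_-=(2y)^\eta\ee^{-y}[1+O(1/y)]\,,\qquad \phi_+/\phi_-=O(1/y)\,,\qquad
|\arg y|\le\pi\,,
\end{equation}
and it depends holomorphically on the parameters. The quasibound energies are
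the zeros of the constant Wronskian
$\mathcal W=\det(\tY_{\rm in},\tY_\infty)$.

\section{Exact Quantization Condition}
\label{sec3}

\subsection{Floquet Solutions}

Assume for now that $2\gamma\notin\mathbb Z$. In Appendix~\ref{appa} we
construct two exact solutions
\begin{equation}
\label{floquet}
r^{\pm\nu}\Phi_\pm(y,x)
\end{equation}
of Eq.~\eqref{scaled}. The functions $\Phi_\pm$ are holomorphic for
$|x|,|y|<\varrho$, with $\varrho$ independent of $\epsilon$. They and the
Floquet exponent $\nu$ are holomorphic in $(s,\kappa,\epsilon)$, and even in
$\epsilon$ in regime~II. At $\epsilon=0$ we have $\nu=\gamma$. The vectors
$\Phi_\pm(0,0)$ are eigenvectors of $B(0)$. We normalize them by $\phi_-=1$,
which is possible because $\cN\neq\kappa$.

For small $\epsilon$, the solutions~\eqref{floquet} are valid from a fixed
multiple of the horizon radius out to a fixed fraction of the Bohr radius.
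They thus connect the two boundary conditions without approximation. Write
\begin{equation}
\tY_\infty=p_+y^{\nu}\Phi_++p_-y^{-\nu}\Phi_-\,,\qquad
\tY_{\rm in}=c\,\left(x^{-\nu}\Phi_++\cH\,x^{\nu}\Phi_-\right).
\end{equation}
Then
\begin{equation}
\label{wronski}
\mathcal W=c\,t^{-\nu}\det(\Phi_+,\Phi_-)\left(p_--t^{2\nu}\cH\,p_+\right).
\end{equation}

Evaluation at $y=\varrho/2$ shows that $p_\pm$ are holomorphic at
$\epsilon=0$, and even in $\epsilon$ in regime~II. At $\epsilon=0$ and fixed
$y$, Eq.~\eqref{scaled} reads
\begin{equation}
y\phi_+'=(y-\eta)\phi_+-(\cN+\kappa)\phi_-\,,\qquad
y\phi_-'=-(y-\eta)\phi_-+(\cN-\kappa)\phi_+\,.
\end{equation}
The decaying solution has $\phi_-=(2y)^{-1/2}W_{\eta+1/2,\gamma}(2y)$, where
$W_{\lambda,\mu}$ is Whittaker's function. Its expansion at the
origin~\cite{DLMF} gives
\begin{equation}
\label{ppm}
p_\pm=2^{\pm\gamma}\frac{\Gamma(\mp2\gamma)}{\Gamma(\mp\gamma-\eta)}\,,\qquad
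\det(\Phi_+,\Phi_-)=\frac{\gamma}{\kappa-\cN}\qquad(\epsilon=0)\,.
\end{equation}

The horizon amplitudes $c$ and $\cH$ are found by evaluation at $x=\varrho/2$.
Let $e=0$ in regime~I and $e={\rm sgn}\,\kappa$ in regime~II.
Appendix~\ref{appb} shows that
\begin{equation}
\label{hol}
\epsilon^{-e}\,\cH\quad\text{and}\quad \hat c=\epsilon^{\max(e,0)}c
\quad\text{are holomorphic at }\epsilon=0\,.
\end{equation}
It also shows that $\hat c|_{\epsilon=0}$ is nonzero, and remains holomorphic
and nonzero where $2\gamma$ is an integer.

\subsection{Generalized Sommerfeld Rule}

The zeros of $p_-$ can be located exactly. By Eq.~\eqref{ppm}, $p_-$ has a
simple zero at $s=s_0$ for $\epsilon=0$. Its zero set nearby is therefore the
graph of a holomorphic function of $(\kappa,\epsilon)$. On this graph,
$\tY_\infty$ is a multiple of $y^\nu\Phi_+$, so that
\[
\tY_\infty(y\,\ee^{2\pi\ii})=\ee^{2\pi\ii\nu}\,\tY_\infty(y)\,.
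\]
This identity continues analytically to large $|y|$. Comparing
Eq.~\eqref{Yinf} on the rays $\arg y=\pm\pi$, we obtain
$\ee^{2\pi\ii\nu}=\ee^{2\pi\ii\eta}$. By continuity, $\eta-\nu=n_r$ on the whole
graph.

The function $\eta-\nu-n_r$ also has a simple zero in $s$. Hence
$\mathcal C=-2^{-2\nu}(\eta-\nu-n_r)\,p_+/p_-$ is holomorphic near $s=s_0$,
$\epsilon=0$. There, the condition $\mathcal W=0$ is equivalent to
\begin{equation}
\label{rule}
\boxed{\;\frac{aE+M(2E^2-1)}{\sqrt{1-E^2}}=n_r+\nu+\delta\,,\qquad
\delta=-(2kM)^{2\nu}\,\mathcal C\,\cH\,.\;}
\end{equation}
The expansion $1/\Gamma(-n_r-z)=-(-1)^{n_r}n_r!\,z+O(z^2)$ and Eq.~\eqref{ppm}
give
\begin{equation}
\label{C0}
\mathcal C\big|_{s=s_0,\,\epsilon=0}
=\frac{\Gamma(2\gamma+n_r+1)}{n_r!\,\Gamma(2\gamma)\,\Gamma(2\gamma+1)}\,.
\end{equation}
The boundary condition at the horizon enters Eq.~\eqref{rule} only through
$\cH$.

\subsection{Existence, Uniqueness and Integer Exponents}
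\label{sec3c}

In regime~II, $2\gamma$ is an integer for every physical state, so we must
remove the restriction on $\gamma$. Let $\kappa_0$ be the physical value.
Choose a small $\sigma>0$ such that $2\gamma\notin\mathbb Z$ on the circle
$|\kappa-\kappa_0|=\sigma$.

On this circle, $t^{\nu-\gamma}\to1$ and $t^{2\nu}\cH\to0$ as
$\epsilon\to0^+$. Equations~\eqref{wronski}--\eqref{hol} then imply
\begin{equation}
\label{limit}
\epsilon^{\max(e,0)}\,t^{\gamma}\,\mathcal W\;\longrightarrow\;
\left[\frac{\hat c\,\gamma\,2^{-\gamma}\,\Gamma(2\gamma)}
{(\kappa-\cN)\,\Gamma(\gamma-\eta)}\right]_{\epsilon=0},
\end{equation}
uniformly for $\kappa$ on the circle and $s$ in the spectral disk.

The left-hand side is holomorphic for all $|\kappa-\kappa_0|\le\sigma$, since
the definition of $\mathcal W$ does not involve the Floquet solutions. So is
the right-hand side. By the maximum principle, the convergence is uniform
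inside the circle as well. The limit has exactly one zero in $s$, the simple
zero $s_0(\kappa)$.

By Rouch\'e's theorem, for small $\epsilon>0$ there is exactly one quasibound
energy $E(\kappa)$ with $s$ in the spectral disk, and its spectral variable
tends to $s_0(\kappa)$. The zero is simple, so $E(\kappa)$ is holomorphic in
$\kappa$. Consequently,
\begin{equation}
\label{mean}
E(\kappa_0)=\frac1{2\pi}\int_0^{2\pi}
E(\kappa_0+\sigma\ee^{\ii\theta})\,\dd\theta\,.
\end{equation}
Equation~\eqref{rule} applies to the integrand. Any approximation to
$E(\kappa)$ on the circle which is holomorphic inside the circle therefore
holds at $\kappa_0$, with the same error bound.

\section{Quasibound--State Energies}
\label{sec4}

\subsection{Arbitrary Coulomb Coupling}

Consider regime~I, first with $2\gamma\notin\mathbb Z$. Since $\nu=\gamma$ at
$M=0$ for all $E$, the function $\nu_1=(\nu-\gamma)/M$ is holomorphic, and
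\[
M^{2\nu}=M^{2\gamma}\exp(2\nu_1M\ln M)\,.
\]
Equation~\eqref{rule} is thus holomorphic in $E$ and in the three variables
$M$, $M\ln M$ and $M^{2\gamma}$, regarded as independent. At their origin,
$\partial(\eta-\nu)/\partial E=a/k^3\ne0$. The implicit function theorem gives
\begin{equation}
\label{series}
E=E_{\rm S}(M)+M^{2\gamma}\,\mathcal E\!\left(M,\,M\ln M,\,M^{2\gamma}\right),
\end{equation}
where $E_{\rm S}$ and $\mathcal E$ are holomorphic near the origin. The
function $E_{\rm S}$ solves $\eta=n_r+\nu$ and is real for real parameters.

In the rest of this subsection, $\cN$ and $k$ take their unperturbed values,
\begin{equation}
\cN=\sqrt{(n_r+\gamma)^2+a^2}\,,\qquad k=\frac a\cN\,,\qquad
E_0=\frac{n_r+\gamma}{\cN}\,.
\end{equation}
Equation~\eqref{nu2} of Appendix~\ref{appc} gives $\nu$, and hence
$E_{\rm S}$, through second order in $M$:
\begin{equation}
\label{ES}
E_{\rm S}=E_0+M E_1+M^2E_2+\alpha_QE_Q+O(M^3)\,,
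\end{equation}
with coefficients independent of $d/M$. To find $E_1$ and $E_Q$, we linearize
$\eta=n_r+\nu$ as $\Delta E=(k^3/a)[\Delta\nu-M(2E_0^2-1)/k]$ and insert
Eq.~\eqref{nuI}. The result is
\begin{subequations}
\label{E1Q}
\begin{align}
\label{E1}
E_1&=-\frac{a\,(2E_0^2-1)}{\cN^2}-\frac{2a^3}{\gamma\,\cN^3}
\left[E_0+\frac{\kappa(2\kappa E_0-1)}{4\gamma^2-1}\right],\\
E_Q&=\frac{\kappa\,a^2}{\gamma(4\gamma^2-1)\,\cN^3}
\left[2E_0-\kappa+\frac{3(\kappa^2-1)E_0(\kappa E_0-1)}{\gamma^2-1}\right].
\end{align}
\end{subequations}

The leading horizon term is $(k^3/a)\,\delta$. We insert Eqs.~\eqref{C0},
\eqref{HI} and~\eqref{varpi}, and apply the reflection formula to the three
Gamma functions whose arguments contain $-\gamma$. With $\vartheta=aM/d$, this
yields
\begin{subequations}
\label{horizon}
\begin{align}
M^{2\gamma}\mathcal E(0,0,0)&=\mathcal A\,(4kd)^{2\gamma}
\left[\frac{\cos2\pi\gamma\,\sinh\pi(\vartheta+a)-\sinh\pi(\vartheta-a)}
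{\sin2\pi\gamma}-\ii\cosh\pi(\vartheta+a)\right],\\
\mathcal A&=\frac{k\,\kappa(\kappa E_0-\gamma)}{2\pi\cN}\;
\frac{\Gamma(2\gamma+n_r)\,
\big|\Gamma(\gamma+\ii a)\,\Gamma(\gamma+\tfrac12+\ii\vartheta)\big|^2}
{n_r!\,\Gamma(2\gamma)^2\,\Gamma(2\gamma+1)^2}\,.
\end{align}
\end{subequations}
The constant $\mathcal A$ is positive. For $\kappa>0$, this follows from
$\kappa^2E_0^2-\gamma^2=k^2n_r(n_r+2\gamma)$.

The imaginary part of Eq.~\eqref{horizon} remains valid if $2\gamma$ is an
integer. To see this, consider the holomorphic function
$E(\kappa)-\overline{E(\bar\kappa)}$ on the circle of Sec.~\ref{sec3c}. Here
$|\Gamma(\gamma+\ii a)|^2$ is continued as
$\Gamma(\gamma+\ii a)\Gamma(\gamma-\ii a)$, and likewise for the other
modulus. Both $E_{\rm S}$ and the term with $1/\sin2\pi\gamma$ cancel. The
remaining leading term is holomorphic inside the circle. The error is
$O(M^{2{\rm Re}\gamma+1}|\ln M|+M^{4{\rm Re}\gamma})$, which is
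$o(M^{2\gamma(\kappa_0)})$ for small $\sigma$. We have proved the following.

\begin{theorem}
\label{thm1}
Fix $\kappa$, $n_r$, $d/M\in(0,1]$ and $0<a<|\kappa|$. For all sufficiently
small $M>0$, a fixed neighborhood of the Dirac--Coulomb level $E_0$ contains
exactly one quasibound energy $E$. As $M\to0$, we have $E\to E_0$ and
\begin{equation}
\label{width}
{\rm Im}\,E=-\mathcal A\,(4kd)^{2\gamma}\cosh\pi(\vartheta+a)\,[1+o(1)]\,.
\end{equation}
If $2\gamma\notin\mathbb Z$, then $E$ is given by the convergent
series~\eqref{series}, with leading terms~\eqref{ES}--\eqref{horizon}.
\end{theorem}

For $j=1/2$ we have $\gamma<1$, so the horizon term is of lower order than the
$\alpha_Q$ term. For $j=1/2$ and $a>\sqrt3/2$, it even dominates the term linear
in $M$. An expansion in integer powers of the gravitational couplings misses
it altogether.

\subsection{Fine Structure Through Sixth Order}

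Now consider regime~II. Define
\begin{equation}
\label{abbr}
\ab=a+M\,,\qquad \bar b=a+2M\,,\qquad D=\ab(\ab+2M)\,,\qquad
\chi=\ab M+\frac{d^2}2\,,\qquad n=n_r+\gamma\,.
\end{equation}
At the physical value of $\kappa$, we have $\gamma=|\kappa|$, and $n$ is the
principal quantum number. We first work on the circle of Sec.~\ref{sec3c}, with
$\sigma<1/4$. There, $\delta=O(\epsilon^{4{\rm Re}\gamma+e})=O(\epsilon^2)$.
Equation~\eqref{rule} then gives $s-s_0=O(\epsilon^2)$ and
$k=(\ab/n)[1+O(\epsilon^2)]$.

Solving the definition of $\eta$ for $E$, we find
\begin{equation}
\label{Eeta}
E=1-\frac{\ab^2}{2\eta^2}+\frac{3\ab^3(\ab+4M)}{8\eta^4}
-\frac{5\ab^4(\ab^2+10\ab M+18M^2)}{16\eta^6}+O(\epsilon^8)\,.
\end{equation}
Appendix~\ref{appc} shows that $\nu^2=\kappa^2+w_2+w_4+O(\epsilon^6)$, where
\begin{subequations}
\label{w24}
\begin{align}
w_2={}&-D-\frac{4\kappa\chi}{2\kappa+1}\,,\\
w_4={}&\frac{\ab^2}{n^2}\left[2M\bar b+
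\frac{2\kappa(2\kappa-1)M^2+4\kappa^2\ab M+\kappa(6\kappa-1)d^2}{4\kappa^2-1}\right]
+\frac{8\ab^2M^2+4\ab Md^2-2\ab^2d^2}{4\kappa^2-1}\nonumber\\
&-\frac{16\kappa\chi D}{(2\kappa+1)(4\kappa^2-1)}
+\frac{4\chi^2}{(2\kappa+1)^3}+2\ab\,\bar b\,d^2L\,,
\end{align}
\end{subequations}
and
\begin{equation}
\label{Lgen}
L=-\frac1{(\kappa+1)(2\kappa+1)}\,.
\end{equation}
Thus $\eta=n+\nu_2+\nu_4+\delta+O(\epsilon^6)$, with
\begin{equation}
\label{nu24}
\nu_2=\frac{w_2}{2\gamma}\,,\qquad \nu_4=\frac{w_4-\nu_2^2}{2\gamma}\,.
\end{equation}
Substitution into Eq.~\eqref{Eeta} gives
\begin{equation}
\label{circle}
E(\kappa)=1-\frac{\ab^2}{2n^2}+E^{(4)}+E^{(6)}+\frac{\ab^2\delta}{n^3}
+O(\epsilon^8+\epsilon^4|\delta|)\,,
\end{equation}
where
\begin{subequations}
\label{E46}
\begin{align}
E^{(4)}&=\frac{\ab^2\nu_2}{n^3}+\frac{3\ab^3(\ab+4M)}{8n^4}\,,\\
E^{(6)}&=\frac{\ab^2\nu_4}{n^3}-\frac{3\ab^2\nu_2^2}{2n^4}
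-\frac{3\ab^3(\ab+4M)\nu_2}{2n^5}
-\frac{5\ab^4(\ab^2+10\ab M+18M^2)}{16n^6}\,.
\end{align}
\end{subequations}

If $\kappa_0\neq-1$, these expressions are holomorphic inside the circle. The
horizon term $\ab^2\delta/n^3$ is $O(\epsilon^{9-4\sigma})$ for
$|\kappa_0|\ge2$ and $O(\epsilon^{7-4\sigma})$ for $\kappa_0=1$. It can be
absorbed into the error, and Eq.~\eqref{mean} applies directly.

For $S$ states, $\kappa_0=-1$, the function $L$ has a pole at the center of the
circle, and the horizon term must be kept. Equations~\eqref{rule}, \eqref{C0}
and~\eqref{HII} give
\begin{align}
\frac{\ab^2\delta}{n^3}&=\ab^3d^2\,h(\gamma)
\left[-\ii+\pi\bar b\cot\pi\gamma-\pi g\tan\pi\gamma
+O(\epsilon^2\ln\epsilon)\right],\\
h(\gamma)&=\left(\frac{\ab d}{n_r+\gamma}\right)^{2\gamma-2}
\frac{\Gamma(2\gamma+n_r)}{n_r!\,(n_r+\gamma)^4\,\Gamma(2\gamma)^2}\,,
\end{align}
where $g=(\ab M+d^2)/d$. The two singular terms in Eq.~\eqref{circle} combine
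into
\begin{equation}
\label{poles}
\ab^3\,\bar b\,d^2\left[h(\gamma)\,\pi\cot\pi\gamma
-\frac{1}{(n_r+\gamma)^3\,\gamma\,(2\gamma-1)(\gamma-1)}\right].
\end{equation}
At $\gamma=1$ we have
\[
h(1)=\frac1{n^3}\,,\qquad
\frac{h'(1)}{h(1)}=2\ln\frac{\ab d}{n}+2\psi(n+1)-4\psi(2)-\frac4n\,,
\]
where $\psi=\Gamma'/\Gamma$. The poles in Eq.~\eqref{poles} therefore cancel.
The value at $\gamma=1$ is $\ab^3\bar b\,d^2L_S/n^3$, with
\begin{equation}
\label{LS}
L_S=\frac{h'(1)}{h(1)}+\frac3n+3
=2\ln\frac{\ab d}{n}+2\psi(n+1)+4\gamma_E-1-\frac1n\,,
\end{equation}
and $\gamma_E$ is Euler's constant. The tangent term vanishes at $\gamma=1$.
The complete approximation is now holomorphic inside the circle, and its error
on the circle is $O(\epsilon^{7-4\sigma}|\ln\epsilon|)$. Since $\sigma$ can be
arbitrarily small, Eq.~\eqref{mean} proves the following.

\begin{theorem}
\label{thm2}
In regime~II, each Bohr level $(n,\kappa)$ continues, for small $\epsilon>0$,
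to exactly one quasibound energy. It satisfies
\begin{equation}
\label{final}
E=1-\frac{\ab^2}{2n^2}+E^{(4)}-\ii\,\delta_{\kappa,-1}\frac{\ab^3d^2}{n^3}
+E^{(6)}+O(\epsilon^{p})\,.
\end{equation}
Here $E^{(4)}$ and $E^{(6)}$ are given by Eqs.~\eqref{w24}--\eqref{nu24}
and~\eqref{E46} with $\gamma=|\kappa|$. For $S$ states, $L$ is replaced by
$L_S$ from Eq.~\eqref{LS}. The error bound holds with $p=8$ for $j\ge3/2$, and
with every $p<7$ for $j=1/2$.
\end{theorem}

For example, the Schwarzschild ground state ($a=0$, $d=M$) has
\begin{equation}
E_{1S}=1-\frac{M^2}2-\frac{21}8M^4-\ii M^5
+\left(8\ln M+4\gamma_E-\frac{413}{16}\right)M^6+O(M^p)\,,\qquad p<7\,.
\end{equation}
The logarithm in Eq.~\eqref{final} carries the factor $\bar b\,d^2$. The same
combination appears in the residual resonant term, Eq.~(62) of
Ref.~\cite{Yang}.

\subsection{Checks and Example Cases}

For $M=d=0$, Eq.~\eqref{final} reduces to the expansion of the Dirac--Coulomb
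energy through order $a^6$. The term $E^{(4)}$ agrees with Eq.~(58a) of
Ref.~\cite{Yang}. For $a\to0$, Eq.~\eqref{width} reproduces the leading width
in Eq.~(48) of that work.

To compare with Ref.~\cite{NJ}, we expand Eq.~\eqref{E1}:
\begin{equation}
\label{compare}
E_1=-\frac a{n^2}+a^3\left[\frac3{n^4}
-\frac{8\kappa+3}{|\kappa|\,n^3(2\kappa+1)}\right]+O(a^5)\,.
\end{equation}
The $a^3$ coefficient is twice the one in the final energy formula of
Ref.~\cite{NJ}. That formula consists of first-order expectation values, but
the second-order cross term between the Newtonian potential $-M/r$ and the
Coulomb fine-structure operators is also of order $Ma^3$.

This cross term provides an independent check. The Newtonian potential changes
the coupling in the Schr\"odinger wave function from $a$ to $a+M$. The
expectation values of the $\vec p^{\,4}$ and spin--orbit operators scale with
the fourth and third power of this coupling. The cross term is therefore
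\begin{equation}
Ma^3\left[4\left(\frac3{8n^4}-\frac{\kappa}{|\kappa|n^3(2\kappa+1)}\right)
-\frac{3}{2|\kappa|n^3(2\kappa+1)}\right]
=Ma^3\left[\frac3{2n^4}-\frac{8\kappa+3}{2|\kappa|n^3(2\kappa+1)}\right],
\end{equation}
which is exactly the missing half.

Finally, Table~\ref{tab1} compares Eq.~\eqref{final} with published
continued-fraction energies. For the two $S$ states, the sixth-order term
removes about $85\%$ of the discrepancy left at fourth order.

\begin{table}[h]
\caption{\label{tab1} Values of $10^3(1-{\rm Re}\,E)$ for $M=0.1$, $a=-0.01$
and $\alpha_Q=10^{-4}$. The middle columns follow by substitution into
Eq.~\eqref{final}. The last column is quoted from Table~I of Ref.~\cite{Yang}
and, for $2P_{1/2}$, from Table~I of Ref.~\cite{Chen}.}
\begin{tabular}{lccc}
\hline\hline
State & Through $\epsilon^4$ & Through $\epsilon^6$ & Published numerical value\\
\hline
$1S_{1/2}$ & 4.2477 & 4.2768 & 4.2816\\
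$2S_{1/2}$ & 1.0456 & 1.0497 & 1.0503\\
$2P_{1/2}$ & 1.0268 & 1.0272 & 1.0273\\
$2P_{3/2}$ & 1.0202 & 1.0203 & 1.0203\\
\hline\hline
\end{tabular}
\end{table}

\section{Conclusions}
\label{sec5}

The Dirac levels of a small charged black hole obey the exact
rule~\eqref{rule}. It separates a real series, determined by the Floquet
exponent, from a nonanalytic contribution of the horizon. At fixed $Z\alpha$
with noninteger $2\gamma$, both expansions converge, and their leading
coefficients are given by Eqs.~\eqref{E1Q} and~\eqref{horizon}. At weak
coupling, each of the two parts has a pole for $S$ states. The poles cancel and
leave the logarithmic shift~\eqref{LS}, which completes the sixth-order
spectrum~\eqref{final}.

The results concern a test particle with fixed quantum numbers and a black hole
with fixed $d/M>0$. We have not estimated the radius of convergence, and we
claim no uniformity in the extremal limit. Ordinary nuclei have $\alpha_Q>M^2$
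and no horizon. They require a different inner boundary condition~\cite{KTT}
and are not covered here.

\appendix

\section{Construction of the Floquet Solutions}
\label{appa}

We treat $x$ and $y$ as independent variables. The operator $r\,\dd/\dd r$ then
acts as $y\partial_y-x\partial_x$ and annihilates functions of $t=xy$. The
matrix $B(0)$ has eigenvectors $v_\pm$ with eigenvalues $\pm\nu_0$, where
\begin{equation}
\nu_0^2=\kappa^2+M^2-b^2\,.
\end{equation}
For small $\epsilon$, $2\nu_0$ is close to $2\gamma$ and stays away from the
integers.

Consider the Banach space of series $\Phi=\sum_{i,j\ge0}\Phi_{ij}y^ix^j$ with
norm $\sum|\Phi_{ij}|\varrho^{i+j}$. Let $\Pi$ project onto the $v_+$
components of the terms with $i=j$. The operator
\[
\mathcal L=y\partial_y-x\partial_x+\nu_0-B(0)
\]
multiplies $y^ix^jv_+$ by $i-j$, and $y^ix^jv_-$ by $i-j+2\nu_0$. It has an
inverse on $\ker\Pi$, bounded independently of $\varrho$. Multiplication by
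$K=y\sigma_1+B(x)-B(0)$ has norm $O(\varrho)$.

Put $\Phi_+=v_++\Psi$ with $\Pi\Psi=0$, and $\nu=\nu_0+\mu(xy)$. Then
$r^\nu\Phi_+$ solves Eq.~\eqref{scaled} if $(\mathcal L+\mu)\Phi_+=K\Phi_+$.
Multiplication by $\mu$ commutes with $\Pi$, so this is equivalent to
\begin{equation}
\mu\,v_+=\Pi K(v_++\Psi)\,,\qquad
\Psi=\mathcal L^{-1}\left[(1-\Pi)K(v_++\Psi)-\mu\Psi\right].
\end{equation}
For small $\varrho$, the right-hand sides define a contraction on a small ball
of pairs $(\mu,\Psi)$. The iterates converge locally uniformly in the
parameters, so the fixed point is holomorphic in them. By uniqueness, it
inherits the reality properties of $B$ and, in regime~II, its evenness in
$\epsilon$. In particular, $\nu=\nu_0+\sum_{j\ge1}\mu_jt^j$ with
$\mu_j=O(\varrho^{-2j})$, uniformly in $\epsilon$.

The same construction, started from $v_-$, gives $\Phi_-$ with an exponent
$\nu'$ near $-\nu_0$. The system is traceless, so
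$r^{\nu+\nu'}\det(\Phi_+,\Phi_-)$ is constant. The determinant is nonzero and
single-valued. Hence $\nu+\nu'$ is an integer close to zero, and $\nu'=-\nu$.

\section{Horizon Amplitudes}
\label{appb}

In the variable $r/M$, the coefficients of Eq.~\eqref{radial} are holomorphic
in the parameters at $\epsilon=0$, and the singular points are fixed. At
$\epsilon=0$, $\Theta$ is real, so the recursion for the series~\eqref{Yin} is
nonsingular. Thus $Y_{\rm in}$ is holomorphic in $(s,\kappa,\epsilon)$ at
fixed $x$.

\subsection{Regime I}

Here $\xi\neq0$, so $c$ and $\cH$ are holomorphic. Put $f_\pm=F_1\pm\ii F_2$
and $\Delta=(R-R_+)(R-R_-)$. For $M\to0$ at fixed $R/M$, Eq.~\eqref{radial}
becomes
\[
\Delta\,\frac{\dd f_\pm}{\dd R}=\mp\ii aRf_\pm-\kappa\sqrt\Delta\,f_\mp\,.
\]
The substitution $f_+=\hat f\exp(-\ii a\int R\,\dd R/\Delta)$ gives
$\Delta\hat f''+(\Delta'/2-2\ii aR)\hat f'-\kappa^2\hat f=0$. Up to a nonzero
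constant, the ingoing solution is
\begin{equation}
\hat f={}_2F_1\!\left(\gamma-\ii a,\,-\gamma-\ii a;\,
\tfrac12-\ii(\vartheta+a);\,\frac{R_+-R}{2d}\right).
\end{equation}
By the connection formula at infinity~\cite{DLMF}, the coefficients of
$(r/2d)^{\pm\gamma}$ in $f_+$ are a common nonzero constant times
\[
\frac{\Gamma(\pm2\gamma)}
{\Gamma(\pm\gamma-\ii a)\,\Gamma(\frac12\pm\gamma-\ii\vartheta)}\,.
\]
The corresponding eigenvectors are $(F_1,F_2)\propto(a,\kappa\pm\gamma)$. The
factors which convert $f_+$ to $\phi_-$ are therefore
\[
q_\pm=\frac{a-(\kappa\pm\gamma)/\xi}{a+\ii(\kappa\pm\gamma)}\,.
\]
They are nonzero because $\cN\ne\kappa$. It follows that $c|_{M=0}$ is
holomorphic and nonzero, also where $2\gamma$ is an integer, and that
\begin{equation}
\label{HI}
\cH\big|_{M=0}=\frac{q_-}{q_+}\left(\frac{2d}M\right)^{2\gamma}
\frac{\Gamma(-2\gamma)\,\Gamma(\gamma-\ii a)\,\Gamma(\frac12+\gamma-\ii\vartheta)}
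{\Gamma(2\gamma)\,\Gamma(-\gamma-\ii a)\,\Gamma(\frac12-\gamma-\ii\vartheta)}\,.
\end{equation}
At $E=E_0$, the identities $a\xi=\cN-\eta$ and
$\cN^2-\eta^2=\kappa^2-\gamma^2=a^2$ give
\begin{equation}
\label{varpi}
\frac{q_-}{q_+}
=\frac{\kappa\eta-\gamma\cN}{(\kappa+\gamma)(\eta+\gamma)}\cdot
\frac{\ii a(\gamma-\ii a)}{\kappa(\kappa-\gamma)}
=\frac{\ii(\gamma-\ii a)(\kappa E_0-\gamma)}{\kappa\,k\,(n_r+2\gamma)}\,.
\end{equation}

\subsection{Regime II}

At fixed $x$, the system~\eqref{scaled} is even in $\epsilon$, and it is lower
triangular at $\epsilon=0$. In the original components $(F_1,F_2)$, the two
solutions $x^{\mp\nu}\Phi_\pm$ therefore have the form
\begin{equation}
\label{Y12}
Y^{(1)}=\frac{\kappa}{\kappa-\eta}\,x^{\kappa}
\begin{pmatrix}1+O(\epsilon^2)\\O(\epsilon)\end{pmatrix},\qquad
Y^{(2)}=-\xi\,x^{-\kappa}
\begin{pmatrix}O(\epsilon)\\1+O(\epsilon^2)\end{pmatrix}.
\end{equation}
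The terms of first order in $\epsilon$ are Laurent series in $x$. The solution
with exponent $+\nu$ is $Y^{(1)}$ for $\kappa<0$, and $Y^{(2)}$ for $\kappa>0$.

Let $\tau=\ln(r/r_h)$. At $\epsilon=0$ we have
$Y_{\rm in}=(\ee^{-\kappa\tau},-\ii\ee^{\kappa\tau})^T$. The coefficients of
$Y_{\rm in}$ in the holomorphic basis $Y^{(1)}$, $Y^{(2)}/\xi$ thus tend to
\[
\frac{\kappa-\eta}{\kappa}\left(\frac d{2M}\right)^{\kappa}
\qquad\text{and}\qquad \ii\left(\frac d{2M}\right)^{-\kappa}.
\]
Both limits are holomorphic and nonzero, also at integer $\kappa$. This proves
Eq.~\eqref{hol} and the statement following it.

For $\kappa=-\gamma<0$, we need one more order. We have $R=M+d\cosh\tau$ and,
up to terms of order $\epsilon^3$,
\[
W=d\sinh\tau+\bar b\coth\tau+\frac g{\sinh\tau}\,,\qquad
g=\frac{\ab M+d^2}d\,.
\]
The ratio $\rho=F_2/F_1$ satisfies
$\dd\rho/\dd\tau=-2\gamma\rho-(W-R)-(W+R)\rho^2$, with $\rho(0)=-\ii$. Since $W$
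and $R$ are $O(\epsilon)$, one iteration gives
\begin{equation}
\ee^{2\gamma\tau}\rho=-\ii+2\int_0^\tau
\left(R\cosh2\gamma\tau'-W\sinh2\gamma\tau'\right)\dd\tau'+O(\epsilon^2)\,.
\end{equation}
The integral is a constant plus a series of exponentials
$\ee^{(l\pm2\gamma)\tau}$ with integer $l$. None of these is constant, because
$2\gamma\notin\mathbb Z$. By Eq.~\eqref{Y12}, the constant term on the
right-hand side is the ratio of the coefficients of $\ee^{-\gamma\tau}(0,1)^T$
and $\ee^{\gamma\tau}(1,0)^T$ in $Y_{\rm in}$, up to $O(\epsilon^2)$.

Each exponential $\ee^{\lambda\tau'}$ in the integrand contributes
$-1/\lambda$ to the constant. The contributions of $R$ and of $d\sinh\tau$
cancel in pairs. Expanding $\coth\tau$ and $1/\sinh\tau$ in powers of
$\ee^{-\tau}$, we are left with
\[
\bar b\left(\frac1\gamma-\sum_{l\ge1}\frac{2\gamma}{l^2-\gamma^2}\right)
-g\sum_{l\ge0}\frac{8\gamma}{(2l+1)^2-4\gamma^2}
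=\pi\bar b\cot\pi\gamma-\pi g\tan\pi\gamma\,.
\]
Restoring the normalizations in Eq.~\eqref{Y12}, we obtain
\begin{equation}
\label{HII}
\cH=-\frac{\gamma}{\xi(\gamma+\eta)}\left(\frac d{2M}\right)^{2\gamma}
\left[-\ii+\pi\bar b\cot\pi\gamma-\pi g\tan\pi\gamma+O(\epsilon^2)\right].
\end{equation}

\section{Expansion of the Floquet Exponent}
\label{appc}

The matrix in Eq.~\eqref{radial} is $rX+A+U/r+V/r^2+\cdots$, with
\begin{equation}
X=EJ+\sigma_1\,,\quad A=bJ+M\sigma_1-\kappa\sigma_3\,,\quad
U=uJ+\frac{d^2}4\sigma_1\,,\quad V=\frac{b\,d^2}2J\,,
\end{equation}
and $u=aM+E(M^2+3d^2/4)$. Assign weight $l$ to the coefficient of $r^{-l}$, for
$l\ge1$. Since $x=t/y$, the terms of total weight $l$ in $\nu$ form the term
$\mu_lt^l$ of Appendix~\ref{appa}. Truncation after weight two thus leaves an
error $O(t^3)$ in both regimes.

We use the notation
\[
\ip PQ=\tfrac12{\rm tr}\,PQ\,,\qquad \omega=\ip AX=M-bE\,,\qquad
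N=4\nu_0^2-1\,,
\]
\[
C=[A,X]=2(b-ME)\sigma_3-2\kappa E\sigma_1-2\kappa J\,.
\]

Let $Z$ be the Frobenius matrix of the system $rX+A$, with columns of exponent
$\pm\nu_0$. A traceless perturbation $P(r)$ changes it to first order according
to $r(Z^{-1}\delta Z)'=Z^{-1}PZ$. The change of the exponent is the coefficient
of $\ln r$ in the upper left entry of $Z^{-1}\delta Z$. Hence the first-order
change of $\nu^2$ is the constant Laurent coefficient of $2\ip\Lambda P$, where
\[
\Lambda=\nu_0Z\sigma_3Z^{-1}=\sum_{l\ge0}\Lambda_lr^l\,,\qquad \Lambda_0=A\,,
\qquad (l-{\rm ad}\,A)\Lambda_l=[X,\Lambda_{l-1}]\,.
\]
With $[A,[A,Q]]=4\nu_0^2Q-4\ip AQA$, the recursion gives
\begin{equation}
\Lambda_1=\frac{C+4\nu_0^2X-4\omega A}N\,,\qquad
\Lambda_2=\frac1N\left[-2k^2A
+\omega\,\frac{(2+4\nu_0^2)X+3C-6\omega A}{1-\nu_0^2}\right].
\end{equation}

To include the second order in $U$, substitute $Y=\ee^{S/r}\hat Y$ with
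$S=-(1+{\rm ad}\,A)^{-1}U$. This transformation is single-valued and does not
change $\nu$. Through weight two, the new matrix is
\[
rX+\big(A+[X,S]\big)+\frac{[[X,S],S]}{2r}+\frac{V+\frac12[U,S]}{r^2}\,.
\]
The last two terms have weight two, so first-order perturbation theory
suffices for them. Using $\ip A{[X,S]}=\ip{\Lambda_1}U$, we obtain
\begin{subequations}
\label{nu2}
\begin{align}
\nu^2&=\nu_0^2+2u\ip{\Lambda_1}J+\frac{d^2}2\ip{\Lambda_1}{\sigma_1}
+b\,d^2\ip{\Lambda_2}J+T+O(t^3)\,,\\
T&=\ip{[X,S]}{[X,S]}+\ip{\Lambda_1}{[[X,S],S]}+\ip{\Lambda_2}{[U,S]}\,,
\end{align}
\end{subequations}
where
\begin{subequations}
\begin{align}
N\ip{\Lambda_1}J&=2\kappa-4E(\kappa^2+M^2)+4Mb\,,\\
N\ip{\Lambda_1}{\sigma_1}&=4\kappa^2-2\kappa E-4b^2+4MbE\,,\\
N\ip{\Lambda_2}J&=2k^2b
+\omega\,\frac{6\kappa+6\omega b-(2+4\nu_0^2)E}{1-\nu_0^2}\,.
\end{align}
\end{subequations}

In regime~I, we collect the terms linear in $M$ and in $d^2$:
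\begin{equation}
\label{nuI}
\nu^2=\gamma^2-4aM\left[E+\frac{\kappa(2\kappa E-1)}{4\gamma^2-1}\right]
-\frac{2\kappa\,d^2}{4\gamma^2-1}
\left[2E-\kappa+\frac{3(\kappa^2-1)E(\kappa E-1)}{\gamma^2-1}\right]+\cdots.
\end{equation}
The omitted terms are a multiple of $M^2$ with a coefficient independent of
$d/M$, and a remainder $O(M^3)$.

In regime~II, we use $E=1-k^2/2+O(\epsilon^4)$,
$\omega=-\ab+O(\epsilon^3)$ and $N=4\kappa^2-1-4D+O(\epsilon^4)$, in the
notation~\eqref{abbr}. Through order $\epsilon^4$,
\begin{subequations}
\begin{align}
\nu_0^2={}&\kappa^2-D+2M\bar b\,k^2\,,\\
2\ip{\Lambda_1}U={}&-\frac{4\kappa\chi}{2\kappa+1}
\left(1+\frac{4D}{4\kappa^2-1}\right)
+\frac{8\ab^2M^2+4\ab Md^2-2\ab^2d^2}{4\kappa^2-1}\nonumber\\
&+k^2\,\frac{2\kappa(2\kappa-1)M^2+4\kappa^2\ab M+\kappa(6\kappa-1)d^2}
{4\kappa^2-1}\,,\\
b\,d^2\ip{\Lambda_2}J={}&-\frac{2\ab\,\bar b\,d^2}{(\kappa+1)(2\kappa+1)}\,.
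\end{align}
\end{subequations}

The term $T$ is quadratic in $U=O(\epsilon^2)$. We may therefore evaluate it
with $A=-\kappa\sigma_3$, $X=2\sigma_+$,
$\Lambda_1=4\kappa\sigma_+/(2\kappa+1)$ and $\Lambda_2=0$, where
$\sigma_+=(\sigma_1+J)/2$. The lower left entry of $S$ is then
$S_{21}=\chi/(2\kappa+1)$, and
\begin{equation}
T=4S_{21}^2-\frac{8\kappa\,S_{21}^2}{2\kappa+1}
=\frac{4\chi^2}{(2\kappa+1)^3}\,.
\end{equation}
Since $\nu$ is even in $\epsilon$, the total remainder is $O(\epsilon^6)$.
Adding the four contributions and inserting $k^2=\ab^2/n^2+O(\epsilon^4)$ gives
Eq.~\eqref{w24}.

\end{document}
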